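\documentclass[american,twoside]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\def\cS{{\cal S}}\def\cR{{\cal R}}\def\cD{{\cal D}}\def\cJ{{\cal J}}
\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cM{{\cal M}}\def\cN{{\cal N}}
\def\cY{{\cal Y}}\def\cZ{{\cal Z}}
\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fe{{\mathfrak e}}
\def\ff{{\mathfrak f}}\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}\def\fm{{\mathfrak m}}\def\fw{{\mathfrak w}}
\def\fy{{\mathfrak y}}
\def\rr{{\mathbb R}}
\def\d{{\rm d}}\def\e{{\rm e}}\def\i{{\rm i}}
\def\tr{{\rm tr}}\def\CAR{{\rm CAR}}\def\dist{{\rm dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
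\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The Jauho-Meir-Wingreen formula for arbitrary initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Under mild assumptions on the leads, we determine the initial
states for which the Jauho-Meir-Wingreen formula gives the time-dependent current
through an interacting sample. The formula is exact for all drivings if and only
if the lead under consideration starts in the corresponding quasi-free state,
independent of the rest of the system. It holds at large times, in the mean, if
and only if the free evolution of the leads brings them to such a state. In that
case the initial correlations between sample and leads are arbitrary, and nothing
is assumed about the interaction strength, the bound states or the temperature.
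The proof rests on an entropy balance and on a recovery inequality. For the
partition-free initial state we also derive an exact real-time current formula,
which answers a question of Cornean, Moldoveanu and Pillet.
\end{quote}

\section{Introduction}

The formula of Meir and Wingreen~\cite{MW}, extended to transient regimes
in~\cite{JWM}, expresses the current through an interacting region in terms of
Green's functions (GFs) of that region alone. Each lead enters only through a
spectral measure and a distribution function. This Jauho-Meir-Wingreen (JMW)
formula was derived in the partitioning scenario of Caroli et al.~\cite{Ca}, where
the leads are initially in thermal equilibrium and are uncorrelated with the
sample and with each other. For such states and a time-independent Hamiltonian it
was proved by Cornean, Moldoveanu and Pillet~\cite[Theorem~3.1]{CMP}.

Initial correlations add a remainder to the formula. The best studied case is the
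partition-free scenario~\cite{Ci,SA}, where the coupled system starts in
equilibrium. In the physics literature the remainder is then written as an
integral along the imaginary branch of the Keldysh contour, and the Meir-Wingreen
formula is recovered by assuming that this integral dies out at large
times~\cite{MSSL}. Karlsson et al.~\cite{KLPS} converted the analogous term of the
Kadanoff-Baym equations into a regularized integral over negative real times.
For non-interacting samples, initial correlations are computed in~\cite{YLZ,RT}.
On the mathematical side, a contour-free derivation of a partition-free JMW
formula was left open in~\cite[Section~6]{CMP}. The later note~\cite{CMP3}
constructs the retarded self-energy in that setting but does not treat the
current. Steady states for both scenarios were obtained in~\cite{CMP2}, for weak
interactions and under spectral assumptions on the coupled non-interacting system.

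Here we allow any initial state. Such a state may differ from a product of Fermi
seas along the whole length of the leads. This happens, for example, if the
particles in the leads interacted before the experiment started. Correlated
particles then keep arriving at all times, and the sample, which need not relax,
might keep a record of early particles and compare it with later ones. We show
that this cannot affect the JMW formula for a positive fraction of the time,
provided the incoming particles become \emph{locally} quasi-free. Roughly speaking,
each violation of the formula uses up a definite amount of information about the
particles still to come, and during a late time window of length $T$ only $o(T)$
of this information is available.

The plan of the paper is the following.
\begin{itemize}
\item Section~\ref{model} describes the model. The sample Hamiltonian, the
contacts and the bias may all depend on time.

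\item Section~\ref{results} contains the results. Theorem~\ref{exact} characterizes
the states for which the JMW formula is exact. Our main result,
Theorem~\ref{mean}, characterizes those for which it holds at large times.
Theorem~\ref{pf} deals with the partition-free state at every temperature,
including zero. Its first formula is the one suggested by~\cite{KLPS,RT}; we prove
it without any adiabatic hypothesis or convergence factor.

\item Section~\ref{proofs} contains the proofs of the exact identities. They build
on the Duhamel argument of~\cite{CMP}.

\item Section~\ref{proofmean} and the Appendix are devoted to Theorem~\ref{mean}.
The strategy is inspired by the classical argument that zero relative entropy
density forces the local Gibbs conditions~\cite{LRu}. We use two tools from
quantum information theory: a bound on entangling rates of the kind found
in~\cite{CLVV,MAAV}, and the recovery inequality of Junge et al.~\cite{JRSWW},
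which grew out of~\cite{FR}. Section~\ref{concl} lists what remains open.
\end{itemize}

\section{The model}\label{model}

\subsection{The one-particle setup}

As in~\cite{CMP}, a finite set $\cS$ (the sample) is attached to $m$ leads, and
$$
\fh=\fh_\cS\oplus\fh_\cR,\qquad\fh_\cS=\ell^2(\cS),\qquad
\fh_\cR=\oplus_{l=1}^m\fh_l,\qquad h_\cR=\oplus_{l=1}^mh_l.
$$
Lead $l$ has Hamiltonian $h_l$ and touches the sample through a unit vector
$\psi_l\in\fh_l$. Only the cyclic subspace of $\psi_l$ is coupled to the
sample~\cite[Remark~3.3]{CMP}. We therefore take $\fh_l=L^2(\rr,\d\nu_l(E))$, where
$\nu_l$ is a probability measure, $h_l$ is multiplication by $E$, and $\psi_l=1$.
We write
$$
\hat\nu_l(t)=\int\e^{\i tE}\d\nu_l(E),\qquad g^t=\e^{\i th_\cR}g\quad(g\in\fh_\cR),
$$
and use the superscript $t$ in the same way for subspaces. The orthogonal
projection on a subspace $\fa$ is $P_\fa$. The following two assumptions are in
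force only where they are mentioned.
\begin{enumerate}[(A)]
\item Each $\nu_l$ is absolutely continuous, with a density which is continuous
Lebesgue almost everywhere.
\item Each $h_l$ is bounded below, and $\cS$ has at least two sites.
\end{enumerate}
Assumption (A) allows unbounded bands, gaps, sharp band edges and van Hove
singularities. Assumption (B) is needed only for converse statements.

\subsection{The many-body setup}

Let $\CAR(\fh)$ be the $C^\ast$-algebra generated by the operators $a(g)$,
$g\in\fh$, with $\{a(g),a^\ast(g')\}=\langle g|g'\rangle$ and $\{a(g),a(g')\}=0$.
We refer to~\cite{BR} for quasi-free states, KMS states and ground states. The gauge
group is given by $\vartheta^s(a^\ast(g))=\e^{\i s}a^\ast(g)$, and $A$ has
\emph{charge} $q$ if $\vartheta^s(A)=\e^{\i qs}A$. The free dynamics of the leads,
$\tau_\cR^t$, maps $a(g)$ to $a(g^t)$ for $g\in\fh_\cR$ and fixes $\CAR(\fh_\cS)$.

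\subsubsection{Driven dynamics}

A \emph{protocol} consists of right-continuous, piecewise continuous functions of
$t\ge0$: a self-adjoint element $K_\cS(t)\in\CAR(\fh_\cS)$ of charge zero, contact
vectors $\phi_l(t)\in\fh_\cS$, and biases $v_l(t)\in\rr$. We require that its
\emph{strength} $\sup_t\sum_l\|\phi_l(t)\|$ be finite. The Hamiltonian is
\begin{equation}\label{ham}
K(t)=K_\cS(t)+\sum_l\Bigl(\d\Gamma(h_l+v_l(t))
+a^\ast(\psi_l)a(\phi_l(t))+a^\ast(\phi_l(t))a(\psi_l)\Bigr).
\end{equation}
All interactions are contained in $K_\cS(t)$, and the coupling constants
of~\cite{CMP} are absorbed in $\phi_l(t)$. We set $\Theta_l(t)=\int_0^tv_l(s)\d s$
and $\psi_l(t)=\e^{\i\Theta_l(t)}\psi_l^t$. The propagator in the interaction picture
is the family of unitaries $U(t)\in\CAR(\fh)$ solving
$$
\i\partial_tU(t)=V(t)U(t),\qquad U(0)=1,\qquad
V(t)=K_\cS(t)+\sum_l\bigl(a^\ast(\psi_l(t))a(\phi_l(t))+{\rm h.c.}\bigr).
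$$
The Heisenberg evolution $\alpha^t$ is given by
$\alpha^t(A)=U(t)^\ast AU(t)$ for $A\in\CAR(\fh_\cS)$, and by
$\alpha^t(a(g))=U(t)^\ast a(\e^{\i\Theta_l(t)}g^t)U(t)$ for $g\in\fh_l$.

\subsubsection{The initial state}

The initial state $\omega$ is any gauge-invariant state on $\CAR(\fh)$. Gauge
invariance costs nothing, since currents and GFs only depend on the gauge average
of a state.

Throughout the paper we fix a lead $j$ and a Borel function $f:\rr\to[0,1]$, the
distribution function to be used in the JMW formula. Let $\varrho=f(h_j)$ and let
$\omega_\varrho$ be the quasi-free state on $\CAR(\fh_j)$ with
$\omega_\varrho(a^\ast(g)a(g'))=\langle g'|\varrho g\rangle$. We denote by
$\omega^{(j)}$ the product state extension~\cite{AM} defined by
$$
\omega^{(j)}(BC)=\omega_\varrho(B)\,\omega(C),\qquad
B\in\CAR(\fh_j),\quad C\in\CAR(\fh\ominus\fh_j).
$$
Thus $\omega^{(j)}$ is obtained from $\omega$ by resetting lead $j$ to the state
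$\omega_\varrho$.

\section{Main results}\label{results}

\subsection{Green's functions and the current}

Let $b(t)=\alpha^t(a(\phi_j(t)))$. The lesser and retarded GFs of the sample,
evaluated at the contact with lead $j$, are
$$
G_j^<(t,s)=\i\,\omega(b(s)^\ast b(t)),\qquad
G_j^R(t,s)=-\i\,\theta(t-s)\,\omega(\{b(s)^\ast,b(t)\}),
$$
where $\theta$ is the Heaviside function. The particle current out of lead $j$ is
$$
I_j(t)=-2\,\Im\omega\bigl(\alpha^t(a^\ast(\psi_j))\,b(t)\bigr).
$$
We define the JMW kernel and the remainder by
\begin{align}
\cJ_j(t,s)&=-2\,\Im\int\e^{\i(t-s)E+\i(\Theta_j(t)-\Theta_j(s))}
\bigl[G_j^<(t,s)+f(E)G_j^R(t,s)\bigr]\d\nu_j(E),\nonumber\\
R_j(t)&=I_j(t)-\int_0^t\cJ_j(t,s)\,\d s.\label{defR}
\end{align}
The JMW formula is the statement $R_j=0$.

\subsection{The Jauho-Meir-Wingreen formula and its range of validity}

\begin{theorem}[The exact formula]\label{exact}
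If $\omega=\omega^{(j)}$, then $R_j(t)=0$ for every protocol and every $t\ge0$.
Under Assumption {\rm(B)} the converse is also true.
\end{theorem}

The first assertion contains~\cite[Theorem~3.1]{CMP}, where $f$ is a Fermi-Dirac
function and $\omega=\omega^{(j)}$ holds for all leads at once. The second one shows
that, apart from these product states, only an asymptotic statement can hold for all
protocols. That statement is our main result.

\begin{theorem}[The formula at large times]\label{mean}
Assume {\rm(A)}, and suppose that
\begin{equation}\label{cond}
\lim_{T\to\infty}\frac1T\int_0^T
\bigl|(\omega-\omega^{(j)})(\tau_\cR^t(B))\bigr|\,\d t=0
\qquad\text{for all }B\in\CAR(\fh_\cR).
\end{equation}
Then, for every protocol,
\begin{equation}\label{concl1}
\lim_{T\to\infty}\frac1T\int_0^T
\Bigl|I_j(t)-\int_0^t\cJ_j(t,s)\,\d s\Bigr|\,\d t=0.
\end{equation}
For each $M$, the convergence is uniform over the protocols of strength at most $M$.
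Conversely, if {\rm(A)} and {\rm(B)} hold and~\eqref{concl1} is true for every
protocol, then $\omega$ satisfies~\eqref{cond}.
\end{theorem}

\begin{remark}
Condition~\eqref{cond} involves only the restriction of $\omega$ to the leads and
their free evolution. It holds whenever $\omega\circ\tau_\cR^t$ converges
weakly-$\ast$ on $\CAR(\fh_\cR)$ to a product over the leads whose $j$th factor is
$\omega_\varrho$. No rate of convergence is required, and $\omega$ need not be
normal with respect to a quasi-free state.

Such convergence is a familiar effect of dispersion~\cite{LR,GKFGE}. For example,
let each $h_l$ be the nearest neighbor hopping operator on $\ell^2(\mathbb N)$, with
$\psi_l=\delta_1$. Let the state of the leads be a product of restrictions of
translation invariant states on $\mathbb Z$ with summable truncated correlation
functions. For $p\ge3$, a truncated $p$-point function evaluated on
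$g_1^t,\dots,g_p^t$ is bounded by
$C\|g_1\|\|g_2\|\prod_{q\ge3}\|g_q^t\|_{\ell^\infty}$, which tends to zero. By the
method of images, $g^t$ is asymptotically a wave on $\mathbb Z$ with momenta in
$(0,\pi)$. Hence~\eqref{cond} holds with $f(2\cos k)=n_j(k)$, $0<k<\pi$, where
$n_j$ is the initial momentum distribution of lead $j$.
\end{remark}

\begin{remark}
Suppose that (A) and~\eqref{cond} hold, that the protocol is time-independent, and
that $\nu_j$ and $f\nu_j$ have integrable Fourier transforms. Let $\omega_+$ be any
weak-$\ast$ limit point of $T^{-1}\int_0^T\omega\circ\alpha^t\,\d t$.
By~\eqref{concl1} and dominated convergence, the current in $\omega_+$ equals
$\int_0^\infty\cJ_j(s,0)\,\d s$, with the GFs computed in $\omega_+$. This is the
stationary Meir-Wingreen formula.
\end{remark}

\begin{remark}
In Section~\ref{examples} we show that convergence in the mean cannot be replaced by
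ordinary convergence, even if this is done in~\eqref{cond} as well, and that (A)
cannot simply be dropped. The converse statements need two sites: with a single site
the dynamics is quasi-free, and $R_j$ only depends on the two-point function of
$\omega$.
\end{remark}

\subsection{The partition-free setting}

Let $K$ be a time-independent Hamiltonian of the form~\eqref{ham}, with contact
vectors $\phi_l^0$ and no bias, and let $\tau_K$ be its dynamics. We call $\omega$
\emph{partition-free} if it is a KMS state for
$s\mapsto\tau_K^s\circ\vartheta^{-\mu s}$ at inverse temperature
$\beta\in(0,\infty)$, or a ground state of this group ($\beta=\infty$). In this case
we take $f(E)=[1+\e^{\beta(E-\mu)}]^{-1}$, which for $\beta=\infty$ means the
indicator function of $(-\infty,\mu)$. An arbitrary protocol is switched on at time
$0$. We extend $\cJ_j(t,s)$ to $s<0$ by setting there $\alpha^s=\tau_K^s$,
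$\phi_j(s)=\phi_j^0$ and $\Theta_j(s)=0$.

\begin{theorem}[The partition-free formula]\label{pf}
Let $\omega$ be partition-free.
\begin{enumerate}[\rm(i)]
\item If $0<\beta\le\infty$ and $\hat\nu_j$ vanishes at infinity (for example, if
$\nu_j$ is absolutely continuous), then
$$
I_j(t)=\lim_{T\to\infty}\int_{-T}^t\cJ_j(t,s)\,\d s\quad(t\ge0),
\qquad\text{and}\qquad\lim_{t\to\infty}R_j(t)=0.
$$
\item If $\beta<\infty$, then for any $\nu_j$,
\begin{equation}\label{pfR}
R_j(t)=\Im\int_\rr\d u\,\frac{\e^{\i(\Theta_j(t)-u\mu)}}{\beta\sinh(\pi u/\beta)}
\int_0^u\d s\;\hat\nu_j(t+u-s)\,
\omega\bigl(\{\tau_K^s(a^\ast(\phi_j^0)),b(t)\}\bigr).
\end{equation}
In particular,
\begin{equation}\label{pfbound}
|R_j(t)|\le\frac{\|\phi_j^0\|\,\|\phi_j(t)\|}{\pi}
\int_\rr|\hat\nu_j(t+r)|\,\log\coth\frac{\pi|r|}{2\beta}\;\d r.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Both formulas contain only real-time correlation functions of the sample. The
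bound~\eqref{pfbound} does not depend on the interaction or on the bias. For the
half-line leads considered above it gives $R_j(t)=O(t^{-3/2})$.
\end{remark}

\subsection{The Langreth identity with initial correlations}

The three theorems start from the same identity. For $g\in\fh_j$ and
$A\in\CAR(\fh)$ of charge $-1$, set
\begin{equation}\label{defZ}
Z(g,A)=a^\ast(g)A-\{a^\ast(\varrho g),A\}
=a^\ast((1-\varrho)g)A-A\,a^\ast(\varrho g).
\end{equation}
The relation $\omega(Z(g,A))=0$ is the fermionic form of Gaussian integration by
parts. In~\cite{CMP} it is derived from the KMS condition of the lead.

\begin{proposition}[The Langreth identity]\label{langreth}
For every initial state, every protocol and all $t,t'\ge0$,
\begin{align*}
\omega\bigl(\alpha^{t'}(a^\ast(\psi_j))b(t)\bigr)
={}&\int_0^{t'}G_j^<(t,s)\langle\psi_j(s)|\psi_j(t')\rangle\,\d s
+\int_0^tG_j^R(t,s)\langle\psi_j(s)|\varrho\psi_j(t')\rangle\,\d s\\
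&+\omega\bigl(Z(\psi_j(t'),b(t))\bigr).
\end{align*}
Consequently,
\begin{equation}\label{RZ}
R_j(t)=-2\,\Im\omega\bigl(Z(\psi_j(t),b(t))\bigr).
\end{equation}
\end{proposition}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition~\ref{langreth}}

For $g\in\fh_\cR$ the CAR give
$[V(s),a^\ast(g)]=\sum_l\langle\psi_l(s)|g\rangle a^\ast(\phi_l(s))$. Hence
\begin{equation}\label{duhamel}
U(t)^\ast a^\ast(g)U(t)=a^\ast(g)
+\i\sum_l\int_0^t\langle\psi_l(s)|g\rangle\,\alpha^s(a^\ast(\phi_l(s)))\,\d s.
\end{equation}
Taking $g=\psi_j(t')$ at time $t'$ we obtain
$$
\omega\bigl(\alpha^{t'}(a^\ast(\psi_j))b(t)\bigr)
=\omega\bigl(a^\ast(\psi_j(t'))b(t)\bigr)
+\int_0^{t'}G_j^<(t,s)\langle\psi_j(s)|\psi_j(t')\rangle\,\d s.
$$
The left hand side of~\eqref{duhamel} anti-commutes with $b(t)$. For $g\in\fh_j$ this
yields
$$
\omega(\{a^\ast(g),b(t)\})=\int_0^tG_j^R(t,s)\langle\psi_j(s)|g\rangle\,\d s.
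$$
The identity follows by taking $g=\varrho\psi_j(t')$ and using~\eqref{defZ}. Setting
$t'=t$ gives~\eqref{RZ}.

\subsection{Proof of Theorem~\ref{exact}}

We need two lemmas, both of which will be used again in Section~\ref{converse}.

\begin{lemma}\label{wick}
The state $\omega^{(j)}$ vanishes on all the elements $Z(g,A)$. Moreover, let $\fk$
be $\fh$ or $\fh_\cR$, and let $\cN$ be a closed self-adjoint subspace of
$\CAR(\fk)$. Suppose that $\cN$ contains $\CAR(\fk\ominus\fh_j)$, all elements of
non-zero charge, and all $Z(g,A)$ with $A\in\CAR(\fk)$. Then $\cN=\CAR(\fk)$.
\end{lemma}

\begin{proof}
For the first claim it suffices to take $A=BC$, with monomials $B\in\CAR(\fh_j)$ and
$C\in\CAR(\fh\ominus\fh_j)$. If $C$ is odd, then $\omega(C)=0$ and there is nothing
to prove. If $C$ is even, then $B$ is odd and the claim reduces to
$\omega_\varrho(a^\ast(g)B)=\omega_\varrho(\{a^\ast(\varrho g),B\})$, which is the
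recursive form of Wick's theorem.

For the second claim we use induction on the degree. Consider a normally ordered
monomial of charge zero, each of whose vectors lies in $\fh_j$ or in
$\fk\ominus\fh_j$. If it is not in $\CAR(\fk\ominus\fh_j)$, then it or its adjoint
has the form $a^\ast(g)A=Z(g,A)+\{a^\ast(\varrho g),A\}$ with $g\in\fh_j$. The
anti-commutator is a polynomial of lower degree.
\end{proof}

By~\eqref{RZ} we have $R_j(t)=\omega(Y(t))$, where
$$
Y(t)=\i\,Z(\psi_j(t),b(t))+{\rm h.c.}
$$
depends on the protocol but not on the state.

\begin{lemma}\label{span}
Assume {\rm(B)}. Let $\cZ$ be the closed linear span of the elements $Y(t)$, taken
over all $t\in(0,1)$ and all protocols without bias. Then $\cZ$ contains $Z(g,A)$ for
every $g\in\fh_j$ and every $A\in\CAR(\fh)$ of charge $-1$.
\end{lemma}

\begin{proof}
We first note that $\{\psi_l^s\,|\,s\in I\}$ is total in $\fh_l$ for every interval
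$I$ of positive length. Indeed, since $h_l$ is bounded below,
$s\mapsto\langle g|\psi_l^s\rangle$ is the boundary value of a function analytic in
the upper half-plane. If it vanishes on $I$ it vanishes identically, and then $g=0$
by cyclicity.

Let $U=U(1/2)$ for some protocol without bias. We continue this protocol with $V=0$
on $[1/2,t)$ and choose $\phi_j(t)=\phi$ or $\phi_j(t)=\i\phi$. The two resulting
elements $Y(t)$ show that $Z(\psi_j^t,U^\ast a(\phi)U)\in\cZ$ for all $t\in(1/2,1)$.
Hence $Z(g,A)\in\cZ$ for all $g\in\fh_j$ and all $A$ in the closed span $\cM$ of the
elements $U^\ast a(\phi)U$. It remains to show that $\cM$ contains every element of
charge $-1$.

Take disjoint intervals $I_1<\dots<I_n$ in $(0,1/2)$. Let $V=\epsilon_kV_k$ on $I_k$
and $V=0$ elsewhere, where $\epsilon_k\in\rr$ and each $V_k$ comes from a protocol
without bias. Differentiating $U^\ast a(\phi)U$ once in each $\epsilon_k$ at the
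origin, we find that
$$
[X_1,[X_2,\dots[X_n,a(\phi)]\dots]]\in\cM,\qquad X_k=\int_{I_k}V_k(s)\,\d s.
$$
By totality, the closed complex span of the possible $X_k$ contains, for every $k$,
the set
$$
\{X\in\CAR(\fh_\cS)\text{ of charge }0\}\cup
\{a^\ast(g)a(\phi),\ a^\ast(\phi)a(g)\,|\,g\in\fh_\cR,\ \phi\in\fh_\cS\}.
$$
Thus $\cM$ contains the closed span $\cM_0$ of the elements $a(\phi)$ and of their
iterated commutators with members of this set. The elements $X$ such that
$[X,\cM_0]\subset\cM_0$ form a closed Lie algebra containing the above set. For a
unit vector $\phi$,
$$
[a^\ast(g)a(\phi),a^\ast(\phi)a(g')]
=a^\ast(g)a(g')-\langle g'|g\rangle a^\ast(\phi)a(\phi),
$$
so this Lie algebra contains $\d\Gamma(q)$ for every finite rank $q$. It is therefore
invariant under conjugation by $\e^{\i\d\Gamma(q)}$.

Fix an orthonormal basis $(e_p)$ of $\fh$ and set $a_p=a(e_p)$, $n_p=a_p^\ast a_p$.
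The Lie algebra contains the product of the occupation numbers of two sites of $\cS$,
and hence, by conjugation, every $n_pn_q$ with $p\ne q$. Commutators with quadratic
elements give $a_p\in\cM_0$. For distinct indices we have $[a_p,n_pn_q]=a_pn_q$ and
$[a_r^\ast a_q,n_q]=a_r^\ast a_q$. Repeated use of the first relation, and then of
the second, shows that $\cM_0$ contains all the monomials
$$
a_p\,n_{p_1}\cdots n_{p_k}\,(a_{r_1}^\ast a_{q_1})\cdots(a_{r_{k'}}^\ast a_{q_{k'}})
$$
with distinct indices. These are total in the subspace of charge $-1$.
\end{proof}

If $\omega=\omega^{(j)}$, then $R_j=0$ by~\eqref{RZ} and Lemma~\ref{wick}.
Conversely, if $R_j=0$ for all protocols, then $\omega$ vanishes on all $Z(g,A)$ by
Lemma~\ref{span}. Applying Lemma~\ref{wick} to the kernel of $\omega-\omega^{(j)}$
ends the proof of Theorem~\ref{exact}.

\subsection{Proof of Theorem~\ref{pf}}

Let $\cK$ be the Hilbert space obtained from the elements of charge $1$ with the
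scalar product $(X|X')=\omega(\{X^\ast,X'\})$. The map $\iota:g\mapsto a^\ast(g)$ is
an isometry of $\fh$ into $\cK$, and $\|b(t)^\ast\|_\cK=\|\phi_j(t)\|$. Since
$\omega$ is $\tau_K$-invariant, $\tau_K^s$ induces a strongly continuous unitary
group $\e^{\i s\cL}$ on $\cK$. The formula $(X|FX')=\omega(X'X^\ast)$ defines an
operator $0\le F\le1$ which commutes with this group. By~\eqref{defZ},
\begin{equation}\label{ZF}
\omega(Z(g,A))=(A^\ast|(F\iota-\iota\varrho)g).
\end{equation}
For $X$ of charge $1$, define positive measures $m_\pm$ by
$$
\omega(X^\ast\tau_K^s(X))=\int\e^{\i sE}\d m_+(E),\qquad
\omega(\tau_K^s(X)X^\ast)=\int\e^{\i sE}\d m_-(E).
$$
Then $m_++m_-$ is the spectral measure of $\cL$ for $X$, and
$(X|F\chi(\cL)X)=\int\chi\,\d m_-$. For $\beta<\infty$ the KMS condition reads
$\d m_-=\e^{-\beta(E-\mu)}\d m_+$, so that $F=f(\cL)$. For $\beta=\infty$ the measure
$m_\pm$ is supported in $\{\pm(E-\mu)\ge0\}$. In both cases,
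\begin{equation}\label{Fchi}
F\chi(\cL)=(f\chi)(\cL)\qquad\text{for all }\chi\in C_0^\infty(\rr\setminus\{\mu\}).
\end{equation}
For the constant Hamiltonian $K$, Eq.~\eqref{duhamel} holds at all real times. It
gives, for $g\in\fh_j$,
\begin{equation}\label{intertw}
\e^{\i u\cL}\iota g-\iota g^u
=\i\int_0^u\langle\psi_j|g^{u-s}\rangle\,\e^{\i s\cL}\iota\phi_j^0\,\d s.
\end{equation}

\medskip\noindent
(i) We write $\approx$ for equality up to a vector which tends to zero as
$t\to\infty$. By cyclicity and the hypothesis on $\hat\nu_j$, we have
$\langle\psi_j|g^t\rangle\to0$ for every $g\in\fh_j$. Replacing $g$ by $g^t$
in~\eqref{intertw} and integrating against the Fourier transform of
$\chi\in C_0^\infty(\rr)$, we get $\chi(\cL)\iota g^t\approx\iota\chi(h_j)g^t$. If
$\chi$ is supported away from $\mu$, then $f\chi\in C_0^\infty(\rr)$
and~\eqref{Fchi} gives
$$
F\iota\chi(h_j)g^t\approx F\chi(\cL)\iota g^t=(f\chi)(\cL)\iota g^t
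\approx\iota\varrho\chi(h_j)g^t.
$$
The vectors $\chi(h_j)g$ are dense, because $\nu_j$ has no atoms by Wiener's theorem.
Hence
$$
\varepsilon(t):=\|(F\iota-\iota\varrho)\psi_j^t\|\to0.
$$
By~\eqref{RZ} and~\eqref{ZF}, $|R_j(t)|\le2\|\phi_j(t)\|\varepsilon(t)\to0$.

Now move the initial time to $-T$ and use the Hamiltonian $K$ on $[-T,0)$. This
replaces $\alpha^t$ by $\tau_K^T\circ\alpha^t$, which changes neither the current nor
the GFs. The bound just obtained becomes
$$
\Bigl|I_j(t)-\int_{-T}^t\cJ_j(t,s)\,\d s\Bigr|\le2\|\phi_j(t)\|\,\varepsilon(t+T),
$$
and (i) follows.

\medskip\noindent
(ii) We use the classical representation
$$
f(E)=\frac12+\lim_{\epsilon\downarrow0}\int_{|u|>\epsilon}
\frac{\i\,\e^{\i u(E-\mu)}}{2\beta\sinh(\pi u/\beta)}\,\d u,
$$
in which the truncated integrals are bounded uniformly in $E$ and $\epsilon$. By the
spectral theorem and~\eqref{intertw},
$$
(F\iota-\iota\varrho)g=-\int_\rr\d u\,\frac{\e^{-\i u\mu}}{2\beta\sinh(\pi u/\beta)}
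\int_0^u\langle\psi_j|g^{u-s}\rangle\,\e^{\i s\cL}\iota\phi_j^0\,\d s,
$$
and this integral converges absolutely. Through~\eqref{ZF} it gives the last term of
the Langreth identity for all $t,t'$, and in particular~\eqref{pfR}. The expectation
in~\eqref{pfR} is bounded by $\|\phi_j^0\|\|\phi_j(t)\|$, by the Cauchy-Schwarz
inequality in $\cK$. To obtain~\eqref{pfbound} we set $r=u-s$ and use
$$
\int_{|r|}^\infty\frac{\d u}{\beta\sinh(\pi u/\beta)}
=\frac1\pi\log\coth\frac{\pi|r|}{2\beta}.
$$

\section{Proof of Theorem~\ref{mean}}\label{proofmean}

In Sections~\ref{packets}--\ref{converse} we assume (A). We only consider protocols
of strength at most $M$.

\subsection{Wave packets far from the sample}\label{packets}

Let $w_l$ be the density of $\nu_l$, and let $\Omega_l$ be the open set of points near
which $w_l$ is bounded below by a positive constant. It contains every point where
$w_l$ is continuous and positive, so $\nu_l(\Omega_l)=1$. We set
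$$
\cD_l=\{\chi/w_l\,|\,\chi\in C_0^\infty(\Omega_l)\}.
$$
Since $\langle g|\chi/w_l\rangle=\int\bar g\chi\,\d E$, this subspace is dense in
$\fh_l$. For the same reason $t\mapsto\langle\psi_l|g^t\rangle$ is a Schwartz function
for every $g\in\cD_l$.

\begin{lemma}\label{cook}
\begin{enumerate}[\rm(i)]
\item For $B\in\CAR(\fh_\cR)$ we have, uniformly in $t\ge0$ and in the protocol,
$$
\lim_{u\to\infty}\|U(t)^\ast\tau_\cR^{t+u}(B)U(t)-\tau_\cR^{t+u}(B)\|=0.
$$
\item Let $\fe\subset\cD_j$ be finite dimensional. As $L\to\infty$, uniformly over all
finite sequences $(x_k)$ in $\fe$,
$$
\Bigl\|\sum_kx_k^{kL}\Bigr\|^2=(1+o(1))\sum_k\|x_k\|^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $B=a^\ast(g)$ with $g\in\cD_l$, Eq.~\eqref{duhamel} bounds the norm by
$M\int_u^\infty|\langle\psi_l|g^s\rangle|\,\d s$. The elements $B$ for which the claim
holds form a closed $\ast$-subalgebra, so it holds for all $B$.

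(ii) Let $(e_p)$ be an orthonormal basis of $\fe$ and
$X_p(E)=\sum_k\langle e_p|x_k\rangle\e^{\i kLE}$. These functions have period
$2\pi/L$, and the left hand side equals
$$
\frac L{2\pi}\int_0^{2\pi/L}\sum_{p,q}\overline{X_p(E)}X_q(E)
\Bigl[\frac{2\pi}L\sum_{r\in\mathbb Z}(\bar e_pe_qw_j)(E+2\pi r/L)\Bigr]\d E.
$$
The function $\bar e_pe_qw_j$ is bounded, compactly supported and almost everywhere
continuous. It is therefore Riemann integrable, and the bracket tends to $\delta_{pq}$
uniformly in $E$. Parseval's identity concludes the proof.
\end{proof}

\subsection{Entropy estimates}

Let $\omega'$ be a gauge-invariant state and $\fa$ a finite dimensional subspace. We
denote by $S_{\omega'}(\fa)$ the von Neumann entropy of the restriction of $\omega'$
to the full matrix algebra $\CAR(\fa)$. For orthogonal finite dimensional $\fa$ and
$\fb$ we set
$$
S_{\omega'}(\fa|\fb)=S_{\omega'}(\fa\oplus\fb)-S_{\omega'}(\fb).
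$$
This is an ordinary conditional entropy, because $\CAR(\fa\oplus\fb)$ is the tensor
product of $\CAR(\fb)$ with a matrix algebra of size $2^{\dim\fa}$. We use three known
facts.
\begin{enumerate}
\item[(S1)] $|S_{\omega'}(\fa|\fb)|\le\dim\fa\,\log2$, by subadditivity and the
Araki-Lieb inequality.
\item[(S2)] $S_{\omega'}(\fa|\fb)$ is uniformly norm continuous in $\omega'$, with a
modulus of continuity which depends only on $\dim\fa$~\cite{AF}.
\item[(S3)] $S_{\omega'}(\fa|\fb)$ does not increase when $\fb$ is enlarged. This is
strong subadditivity for fermions~\cite[Theorem~10.1]{AM}.
\end{enumerate}
For $\fa\subset\fh_j$ we define
$$
S_\ast(\fa)=\inf\{S_{\omega_\varrho}(\fa|\fb)\,|\,
\fb\subset\fh_j\ominus\fa,\ \dim\fb<\infty\}.
$$
Clearly $S_\ast(\fa^t)=S_\ast(\fa)$. Moreover $S_\ast(O\fa)\to S_\ast(\fa)$ as an
isometry $O:\fa\to\fh_j$ approaches the inclusion map. Indeed, $O$ then extends to a
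unitary $\e^{\i q}$ with $q$ small and of rank at most $2\dim\fa$. Conjugation by
$\e^{\i\d\Gamma(q)}$ changes $\omega_\varrho$ little in norm, and (S2) applies.

Let $\omega_t=\omega(U(t)^\ast\,\cdot\,U(t))$ and $S_t=S_{\omega_t}$. For a closed
subspace $\fa\subset\fh_\cR$ we write $\fa^\perp=\fh_\cR\ominus\fa$ and measure its
coupling to the sample at time $s$ by
$$
c_s(\fa)=\max_l\|P_\fa\psi_l^s\|.
$$
The next lemma is a fermionic version of the bound on the entangling rate of a product
Hamiltonian~\cite{CLVV}; see also~\cite{MAAV}. Its constant is independent of all
dimensions and of $K_\cS$.

\begin{lemma}\label{rate}
For finite dimensional $\fa\subset\fh_\cR$ and $0\le t\le t'$,
$$
|S_{t'}(\fa)-S_t(\fa)|\le4M\int_t^{t'}c_s(\fa)\,\d s,\qquad
|S_{t'}(\fh_\cS\oplus\fa)-S_t(\fh_\cS\oplus\fa)|\le4M\int_t^{t'}c_s(\fa^\perp)\,\d s.
$$
\end{lemma}

\begin{proof}
Let $\fk$ be $\fa$ or $\fh_\cS\oplus\fa$, and let $p\in\CAR(\fk)$ be the density
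matrix of $\omega_s$. We may assume that $p$ is invertible, by mixing $\omega$ with a
small multiple of the tracial state and then passing to the limit. Then
$$
\partial_sS_s(\fk)=-\i\,\omega_s([V(s),\log p]).
$$
Split each $\psi_l(s)$ along $\fa\oplus\fa^\perp$. The terms of $V(s)$ which lie in
$\CAR(\fk)$, or in the even part of $\CAR(\fh\ominus\fk)$, do not contribute. Two
terms remain for each lead. They have the form $a^\ast(x)a(x')$, with one vector in
$\fk$ and the other orthogonal to $\fk$. The product $\|x\|\|x'\|$ is at most
$\|\phi_l(s)\|c_s(\fa)$ in the first case, and at most $\|\phi_l(s)\|c_s(\fa^\perp)$
in the second.

Inserting the square of the parity operator of $\CAR(\fk)$, we write such a term as
$XX'$, where $X\in\CAR(\fk)$, $X'$ commutes with $\CAR(\fk)$, and
$\|X\|\|X'\|=\|x\|\|x'\|$. Define $T\in\CAR(\fk)$ by
$\omega_s(BX')=\tr(p^{1/2}Tp^{1/2}B)$ for $B\in\CAR(\fk)$. The map $X'\mapsto T$ is
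positive and unital, so $\|T\|\le\|X'\|$. In an eigenbasis of $p$, the inequality
$\sqrt{p_qp_r}\,|\log(p_q/p_r)|\le p_q+p_r$ and the Cauchy-Schwarz inequality give
$$
|\omega_s([X,\log p]X')|\le\sum_{q,r}|T_{rq}||X_{qr}|(p_q+p_r)\le2\|X\|\|X'\|.
$$
Summing over the terms and integrating in $s$ proves the lemma.
\end{proof}

The last tool converts a lower bound on a conditional entropy into an approximate
integration by parts formula. It is proved in the Appendix.

\begin{lemma}\label{recovery}
For every $\eta>0$ there exist finite dimensional subspaces
$\fg\subset\fe\subset\cD_j$, a number $\delta>0$, and vectors $u,u'\in\fe$ with
$\|u-(1-\varrho)\psi_j\|+\|u'-\varrho\psi_j\|\le\eta$, such that the following holds.
Let $\fk$ be any finite dimensional Hilbert space containing $\fe$. Let $\omega'$ be a
gauge-invariant state on $\CAR(\fk)$ whose restriction to $\CAR(\fe)$ is within
$\delta$, in norm, of that of $\omega_\varrho$. Then
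$$
\Delta:=S_\ast(\fg)+\eta-S_{\omega'}(\fg|\fk\ominus\fg)\ge0,
$$
and for all $A\in\CAR(\fk)$,
$$
\bigl|\omega'(a^\ast(u)A-A\,a^\ast(u'))\bigr|\le4(\sqrt\Delta+\eta)\|A\|.
$$
\end{lemma}

\subsection{Reduction to finitely many modes}

Fix $\eta\in(0,1)$ and take $\fg,\fe,\delta,u,u'$ from Lemma~\ref{recovery}. We shall
estimate $R_j$ at the times
$$
t_k=t_0+kL,\qquad k=1,\dots,n,
$$
where $t_0\ge0$. In this subsection and the next, $o(1)$ denotes a quantity which
tends to zero as $L\to\infty$, uniformly in $k$, $n$, $t_0$ and the protocol. Constants
denoted by $C_L$ do not depend on $n$, $t_0$ or the protocol.

In the next lemma, $\ff_k$ is spanned by the copies of $\fg$ which reach the sample at
times $t_k,\dots,t_n$. The space $\fm$ contains, up to a small error, all the modes
coupled to the sample during $[t_0,t_n]$.

\begin{lemma}\label{modes}
For large $L$ there are finite dimensional subspaces $\fm\subset\fh_\cR$ and
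$\{0\}=\ff_{n+1}\subset\ff_n\subset\dots\subset\ff_1\subset\fm\cap\fh_j$, and isometries
$O_k:\fe\to(\fm\cap\fh_j)\ominus\ff_{k+1}$, such that for $k=1,\dots,n$:
\begin{enumerate}[\rm(a)]
\item $\fe^{t_k}\subset\fm$, $\ff_k=\ff_{k+1}\oplus O_k\fg$, and
$\|O_kx-x^{t_k}\|=o(1)\|x\|$ for $x\in\fe$;
\item $\int_{t_{k-1}}^{t_k}\bigl(c_s(\ff_{k+1})+c_s(\fm^\perp)\bigr)\d s=o(1)$;
\item $\int_{-\infty}^{t_0}c_s(\fm)\,\d s\le C_L$.
\end{enumerate}
These objects do not depend on the protocol, and they depend on $t_0$ only through the
factor $\e^{\i t_0h_\cR}$.
\end{lemma}

\begin{proof}
It suffices to treat $t_0=0$. For $\Lambda\subset\{1,\dots,n\}$, let $P_\Lambda$ be the
projection on $\sum_{k\in\Lambda}\fe^{t_k}$. Lemma~\ref{cook}(ii) says that the Gram
operator of these subspaces is $1+o(1)$ in norm. Hence, for large $L$,
\begin{equation}\label{riesz}
\|P_\Lambda x\|\le2\sum_{k\in\Lambda}\|P_{\fe^{t_k}}x\|\quad(x\in\fh_\cR),\qquad
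\|P_\Lambda P_{\fe^{t_k}}\|=o(1)\quad(k\notin\Lambda).
\end{equation}
Set $\ff_k=\fg^{t_k}+\dots+\fg^{t_n}$. Choose an orthonormal basis $(e_p)$ of $\fe$ which
begins with a basis of $\fg$. Let $(O_ke_p)$ be the Gram-Schmidt orthonormalization of
the vectors $(1-P_{\ff_{k+1}})e_p^{t_k}$. Then $O_k\fg=\ff_k\ominus\ff_{k+1}$, and the
estimate in (a) follows from~\eqref{riesz}. Since $\fe\subset\cD_j$, the function
$s\mapsto c_s(\fe)$ decays faster than any power. By~\eqref{riesz},
$$
\int_{t_{k-1}}^{t_k}c_s(\ff_{k+1})\,\d s\le2\int_{-\infty}^{-L}c_s(\fe)\,\d s=o(1).
$$

We now construct $\fm$. Let $P=P_{\{1,\dots,n\}}$ and $\epsilon=L^{-2}$. Choose
$y_l\in\cD_l$ with $\|y_l\|\le1$ and $\|y_l-\psi_l\|\le\epsilon$, and choose $d>0$ such
that $\|\psi_l^s-\psi_l\|\le\epsilon$ for $|s|\le d$. Let $\cY$ be the finite family of
vectors $y_l^{pd}$, where $1\le l\le m$ and $p$ is an integer in $[0,nL/d]$. Set
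$$
T=\sum_{y\in\cY}|y\rangle\langle y|,\qquad T'=T(1+T)^{-1}.
$$
Let $P'$ be the spectral projection of $(1-P)T'(1-P)$ for the interval
$(\epsilon^2,\infty)$, and let $\fm$ be the range of $P+P'$. It contains all the
$\fe^{t_k}$, $\ff_k$ and $O_k\fe$.

The function $x/(1+x)$ is operator monotone, so $|y\rangle\langle y|\le2T'$ for
$y\in\cY$. Since $P_{\fm^\perp}T'P_{\fm^\perp}\le\epsilon^2$, we get
$\|P_{\fm^\perp}y\|\le\sqrt2\epsilon$. Thus $c_s(\fm^\perp)\le4\epsilon$ for
$s\in[0,nL]$, which completes the proof of (b). Finally, $T'\le T$ and $T'\le1$ give
$$
\epsilon\|P'x\|\le\|(T')^{1/2}(1-P)x\|\le\sum_{y\in\cY}|\langle y|x\rangle|+\|Px\|.
$$
Take $x=\psi_l^s$ with $s<0$, and use~\eqref{riesz} for $\|Px\|$. The resulting terms
decay faster than any power of $pd-s$ or of $kL-s$. Summing over $p$ and $k$ and
integrating over $s<0$, we obtain a bound independent of $n$. This is (c).
\end{proof}

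\subsection{The entropy balance}

We assume~\eqref{cond} and prove~\eqref{concl1}. Set
$$
\fy_k=\fh_\cS\oplus(\fm\ominus\ff_k),\qquad
\Phi_k(t)=S_t(\ff_k|\fy_k)=S_t(\fh_\cS\oplus\fm)-S_t(\fy_k).
$$
We call $t_0$ \emph{good} if the restrictions of $\omega$ and $\omega^{(j)}$ to
$\CAR(\fm)$ differ by at most $\delta/2$ in norm, and if the values of
$S(\ff_1|\fm\ominus\ff_1)$ in these two states differ by at most $1$. For fixed $L$ and
$n$, the algebra $\CAR(\fm)$ is the image under $\tau_\cR^{t_0}$ of a fixed finite
dimensional algebra. By~\eqref{cond} and (S2), the set of good $t_0$ has density one in
$[0,\infty)$. This set does not depend on the protocol. From now on $t_0$ is good.

\medskip\noindent{\bf Step 1. The entropy at time $t_0$.}
By (S1), removing the sample from the two entropies in $\Phi_1(t_0)$ costs at most
$2|\cS|\log2$. By Lemma~\ref{rate} and Lemma~\ref{modes}(c), going back from time $t_0$
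to time $0$ costs at most $C_L$. Since $t_0$ is good, we obtain
$$
\Phi_1(t_0)\ge S_{\omega^{(j)}}(\ff_1|\fm\ominus\ff_1)-C_L
=\sum_{k=1}^nS_{\omega^{(j)}}(O_k\fg|\fm\ominus\ff_k)-C_L.
$$
The space $\fm\ominus\ff_k$ is contained in the direct sum of its projections on $\fh_j$
and on $\fh_j^\perp$, and both are orthogonal to $O_k\fg$. By (S3) and the product
structure of $\omega^{(j)}$, the $k$th term of the sum is at least $S_\ast(O_k\fg)$. By
Lemma~\ref{modes}(a) and the invariance and continuity of $S_\ast$, this equals
$S_\ast(\fg)+o(1)$. Therefore
\begin{equation}\label{initial}
\Phi_1(t_0)\ge n\bigl(S_\ast(\fg)-o(1)\bigr)-C_L.
\end{equation}

\medskip\noindent{\bf Step 2. Sharing it among the times $t_k$.}
We have $\Phi_{n+1}=0$ and $\Phi_k(t)-\Phi_{k+1}(t)=S_t(O_k\fg|\fy_k)$.
Lemma~\ref{rate} and Lemma~\ref{modes}(b) give
$$
|\Phi_{k+1}(t_k)-\Phi_{k+1}(t_{k-1})|
\le4M\int_{t_{k-1}}^{t_k}\bigl(2c_s(\fm^\perp)+c_s(\ff_{k+1})\bigr)\d s=o(1).
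$$
Hence $\Phi_k(t_{k-1})-\Phi_{k+1}(t_k)=S_{t_{k-1}}(O_k\fg|\fy_k)+o(1)$. Define
$$
\Delta_k=S_\ast(\fg)+\eta-S_{t_{k-1}}(O_k\fg|\fy_k).
$$
We fix $n\ge LC_L$, with the constant of~\eqref{initial}. Summing over $k$ and
using~\eqref{initial}, we find
\begin{equation}\label{budget}
\frac1n\sum_{k=1}^n\Delta_k\le\eta+o(1).
\end{equation}

\medskip\noindent{\bf Step 3. The remainder at time $t_k$.}
We apply Lemma~\ref{recovery} with $\fk=\fy_{k+1}=O_k\fg\oplus\fy_k$ and
$\omega'=\omega_{t_{k-1}}$, identifying $\fe$ with $O_k\fe\subset\fk$. To check the
hypothesis, take $B\in\CAR(\fe)$ with $\|B\|\le1$. By Lemma~\ref{modes}(a), its image in
$\CAR(O_k\fe)$ is $\tau_\cR^{t_k}(B)+o(1)$. By Lemma~\ref{cook}(i),
$$
\omega_{t_{k-1}}(\tau_\cR^{t_k}(B))=\omega(\tau_\cR^{t_k}(B))+o(1).
$$
Since $t_0$ is good and $\fe^{t_k}\subset\fm$, the expectation on the right is within
$\delta/2$ of $\omega^{(j)}(\tau_\cR^{t_k}(B))=\omega_\varrho(B)$. The hypothesis thus
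holds for large $L$. In particular $\Delta_k\ge0$.

Next, write $b(t_k)=U(t_{k-1})^\ast AU(t_{k-1})$, where $A$ is $a(\phi_j(t_k))$
conjugated by the propagator from $t_{k-1}$ to $t_k$. In this propagator we replace each
$\psi_l(s)$ by its projection on $\fm\ominus\ff_{k+1}$. This changes $V(s)$ by at most
$2M(c_s(\fm^\perp)+c_s(\ff_{k+1}))$. By Duhamel's formula and Lemma~\ref{modes}(b), we
obtain $A'\in\CAR(\fy_{k+1})$ with $\|A'\|\le M$ and $\|A-A'\|=o(1)$. Applying
Lemma~\ref{cook}(i) to the two creation operators in~\eqref{defZ}, we get
$$
\omega\bigl(Z(\psi_j^{t_k},b(t_k))\bigr)
=\omega_{t_{k-1}}\bigl(Z(\psi_j^{t_k},A')\bigr)+o(1).
$$
Moreover,
$$
\bigl\|Z(\psi_j^{t_k},A')-\bigl(a^\ast(O_ku)A'-A'a^\ast(O_ku')\bigr)\bigr\|\le M\eta+o(1).
$$
The vectors $\psi_j(t_k)$ and $\psi_j^{t_k}$ differ by a phase. Hence~\eqref{RZ} and
Lemma~\ref{recovery} yield
\begin{equation}\label{onetime}
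|R_j(t_k)|\le2M\bigl(4\sqrt{\Delta_k}+5\eta\bigr)+o(1).
\end{equation}

\medskip\noindent{\bf Step 4. Averaging.}
By~\eqref{budget}, \eqref{onetime} and the concavity of the square root, we can fix $L$
so large that
$$
\frac1n\sum_{k=1}^n|R_j(t_0+kL)|\le20M\sqrt\eta
$$
for all good $t_0$ and all protocols. At any time, $|R_j|\le4M$ by~\eqref{RZ}.
Integrating over $t_0\in[0,T]$ gives
$$
\frac1T\int_0^T|R_j(t)|\,\d t\le20M\sqrt\eta
+\frac{4M}T\Bigl(nL+\bigl|\{t_0\in[0,T]\text{ not good}\}\bigr|\Bigr).
$$
The right hand side does not depend on the protocol. Letting $T\to\infty$ and then
$\eta\to0$ proves~\eqref{concl1}, with the stated uniformity.

\subsection{The converse}\label{converse}

We now assume (B), and that~\eqref{concl1} holds for every protocol. The set $\cN$ of
elements satisfying~\eqref{cond} is a closed self-adjoint subspace of $\CAR(\fh_\cR)$.
It contains $\CAR(\fh_j^\perp)$ and the elements of non-zero charge. By
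Lemma~\ref{wick}, it suffices to show that $|\omega(\tau_\cR^t(X))|$ tends to zero in the
mean for $X=Z(g,B)$, where $B\in\CAR(\fh_\cR)$ has charge $-1$.

Let $\epsilon>0$. By Lemma~\ref{span} and the right-continuity of $Y(s)$, there are
finitely many protocols without bias, labelled by $p$, and bounded functions $\kappa_p$,
such that
$$
\Bigl\|X-\sum_p\int_0^1\kappa_p(s)Y_p(s)\,\d s\Bigr\|\le\epsilon.
$$
Hence there is a constant $C$ such that every state $\omega'$ satisfies
\begin{equation}\label{tests}
|\omega'(X)|\le\epsilon+C\max_p\int_0^1|\omega'(Y_p(s))|\,\d s.
\end{equation}

Fix $L>1$ and $t_0\in[0,L)$, and let $t_k=t_0+kL$ for $k\ge0$. We build a protocol
recursively. It has no bias, and $V=0$ outside the intervals $[t_k,t_k+1)$. Once it is
defined up to time $t_k$, we set
$$
\omega'_k=\omega\bigl(U(t_k)^\ast\tau_\cR^{t_k}(\,\cdot\,)U(t_k)\bigr).
$$
On $[t_k,t_k+1)$ we then run a protocol $p$ which attains the maximum in~\eqref{tests} for
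$\omega'=\omega_k'$. The strength of the resulting protocol is bounded independently of
$L$ and $t_0$.

For $s\in[0,1)$ we have $U(t_k+s)=\tau_\cR^{t_k}(U_p(s))U(t_k)$, and for $k\ge1$ we have
$U(t_k)=U(t_{k-1}+1)$. Lemma~\ref{cook}(i) therefore gives
$$
R_j(t_k+s)=\omega'_k(Y_p(s))+o(1),\qquad
\omega'_k(X)=\omega(\tau_\cR^{t_k}(X))+o(1)
$$
as $L\to\infty$, uniformly in $k$, $s$ and $t_0$. Inserting this into~\eqref{tests}, we
obtain
$$
\frac1n\sum_{k=1}^n|\omega(\tau_\cR^{t_k}(X))|
\le\epsilon+o(1)+\frac Cn\int_0^{t_n+1}|R_j(t)|\,\d t.
$$
By~\eqref{concl1}, the last term vanishes as $n\to\infty$. We average over $t_0\in[0,L)$
and apply the reverse Fatou lemma to the left hand side, which does not involve the
protocol. This gives
$$
\limsup_{T\to\infty}\frac1T\int_0^T|\omega(\tau_\cR^t(X))|\,\d t\le\epsilon+o(1).
$$
Letting $L\to\infty$ and then $\epsilon\to0$ ends the proof of Theorem~\ref{mean}.

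\subsection{Two examples}\label{examples}

In both examples there is one lead and one site, $K_\cS=0$, there is no bias, and $f=1/2$.
We drop the lead index. The state $\omega$ is quasi-free with density $\frac12+Q$, where
$Q$ is proportional to a small constant $\kappa>0$. Then $b(t)=a(x(t))$ for some
$x(t)\in\fh$, and~\eqref{RZ} becomes
$$
R(t)=-2\,\Im\langle x(t)|Q\psi^t\rangle.
$$

\noindent{\it A lead with point spectrum.}
Let $\nu=\delta_0$, let the contact be a constant unit vector $\phi$, and let
$Q=\i\kappa|\phi\rangle\langle\psi|+{\rm h.c.}$ Condition~\eqref{cond} holds trivially.
However $x(t)=\cos t\,\phi+\i\sin t\,\psi$, so that $R(t)=-2\kappa\cos t$
and~\eqref{concl1} fails.

\medskip\noindent{\it Failure of pointwise convergence.}
Take the hopping operator on $\ell^2(\mathbb N)$ and $\psi=\delta_1$. Let $U_0$ be the
propagator at time $1$ for a constant contact $\phi$. Then
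$U_0^\ast a(\phi)U_0=a(\phi'+g)$, where $\phi'\in\fh_\cS$ and $g$ is an integral of the
vectors $\psi^s$, $s\in[0,1]$, with a bounded weight. First order perturbation theory shows
that $g\ne0$ for small $\phi\ne0$. If each of $y,y'$ is $g$ or a finitely supported vector,
then $\langle y|(y')^t\rangle=O(|t|^{-3/2})$. Set $s_p=4^p$, $t_p=2s_p$ and
$$
Q=\i\kappa\sum_{p\ge1}|g^{s_p}\rangle\langle\psi^{t_p}|+{\rm h.c.}
$$
The decay estimate shows that $Q$ is bounded and that
$Q\psi^{t_p}-\i\kappa g^{s_p}\to0$. It also shows that
$\langle y^t|Q(y')^t\rangle\to0$, because $\max(|t-s_p|,|t-t_p|)\ge t/3$ for all $p$. Hence
$\omega\circ\tau_\cR^t\to\omega_\varrho$ on the lead, without any averaging.

Now switch on the contact $\phi$ only during the intervals $[s_p,s_p+1)$ and $[t_p,t_p+1)$.
Then $b(t_p)=U(s_p)^\ast a(\phi'+g^{s_p})U(s_p)$ and $U(s_p)=U(t_{p-1}+1)$. By
Lemma~\ref{cook}(i),
$$
\langle x(t_p)|g^{s_p}\rangle=\{b(t_p),a^\ast(g^{s_p})\}\to\|g\|^2.
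$$
Therefore $R(t_p)\to-2\kappa\|g\|^2\ne0$.

\section{Concluding remarks and open problems}\label{concl}

For any initial state, the error in the JMW formula is the defect of a single Gaussian
integration by parts, Eq.~\eqref{RZ}. We have analyzed this defect in three ways.
\begin{enumerate}
\item Under (B), it vanishes for all protocols exactly when $\omega=\omega^{(j)}$.
\item Under (A) and (B), it vanishes in the mean for all protocols exactly when the free
evolution of the leads produces this product structure in the mean.
\item For the partition-free state, it is an explicit real-time functional of correlations
inside the sample.
\end{enumerate}
Two questions are not settled here.

$\bullet$ {\it Rough spectral measures.} Our proof of Theorem~\ref{mean} needs a dense set
of wave packets whose coupling to the sample is integrable in time. We do not know whether
the theorem holds for every absolutely continuous $\nu_l$, for example for a density carried
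by a Cantor set of positive measure.

$\bullet$ {\it Rates.} Theorem~\ref{mean} gives no rate, in contrast with~\eqref{pfbound}.
It would be useful to have one for initial states with exponentially decaying correlations,
and to know whether $R_j(t)$ then tends to zero without averaging.

\appendix
\section{A recovery lemma}

In this appendix we prove Lemma~\ref{recovery}. We rely on the following result of Junge,
Renner, Sutter, Wilde and Winter~\cite[Theorem~2.1 and Remark~2.2]{JRSWW}. Let $p$ and
$\sigma$ be density matrices on a tensor product of two finite dimensional spaces, with
$\sigma$ invertible. Let $p_1$ and $\sigma_1$ be their marginals on the first factor, extended
by the identity on the second. For $s\in\rr$ set
$$
z=\frac{1+\i s}2,\qquad
p^{(s)}=\sigma^z\sigma_1^{-z}p_1\sigma_1^{-\bar z}\sigma^{\bar z},\qquad
\gamma(s)=\frac{\pi}{2(\cosh\pi s+1)}.
$$
Each $p^{(s)}$ is a density matrix and $\gamma$ is a probability density. With
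$\tilde p=\int\gamma(s)p^{(s)}\d s$, and with $D$ the relative entropy, the result states that
$$
D(p\|\sigma)-D(p_1\|\sigma_1)\ge-2\log\bigl\|\sqrt p\sqrt{\tilde p}\,\bigr\|_1.
$$
Combining it with the inequality
$\|p-\tilde p\|_1\le2(1-\|\sqrt p\sqrt{\tilde p}\|_1^2)^{1/2}$ of~\cite{FG}, we obtain
\begin{equation}\label{jrsww}
\|p-\tilde p\|_1\le2\bigl(D(p\|\sigma)-D(p_1\|\sigma_1)\bigr)^{1/2}.
\end{equation}

\medskip\noindent{\bf Choice of the subspaces.}
The function $\zeta_s(x)=x^{\bar z}(1-x)^z$ is continuous on $[0,1]$, and
$|\zeta_s(x)|^2=x(1-x)$. Since $\cD_j$ is dense, dominated convergence provides a finite
dimensional $\fg\subset\cD_j$ such that
$$
\int\gamma(s)\,\dist(\zeta_s(\varrho)\psi_j,\fg)\,\d s<\eta.
$$
Let $\fe\supset\fg$ run through an increasing sequence of finite dimensional subspaces of
$\cD_j$ with dense union, and write $\fw=\fe\ominus\fg$. Then $P_\fe\varrho P_\fe\to\varrho$
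strongly. Also $S_{\omega_\varrho}(\fg|\fw)\to S_\ast(\fg)$, by (S3) and because any finite
dimensional $\fb\perp\fg$ is the limit of its projections on $\fw$.

For $\lambda\in(0,1/2)$, consider the operator $r=\lambda+(1-2\lambda)P_\fe\varrho P_\fe$ on
$\fe$, and set
$$
g=P_\fe\psi_j,\qquad u=(1-r)g,\qquad u'=rg.
$$
Let $\sigma_\fe\in\CAR(\fe)$ and $\sigma_\fw\in\CAR(\fw)$ be the density matrices of the
quasi-free state with density $r$ and of its restriction to $\CAR(\fw)$. Both are invertible.
For $\fa=\fe$ or $\fw$, an eigenbasis of $P_\fa\varrho P_\fa$ factorizes both $\sigma_\fa$ and
the density matrix of $\omega_\varrho$ on $\CAR(\fa)$ into single modes. From this one reads
off that the latter matrix is at most $(1-2\lambda)^{-\dim\fa}\sigma_\fa$, and that
$-\omega_\varrho(\log\sigma_\fa)\to S_{\omega_\varrho}(\fa)$ as $\lambda\to0$.

We fix $\fe$ large, then $\lambda$ small, and then $\delta$ small. In this way we can arrange
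that $u$ and $u'$ have the required accuracy, that
\begin{equation}\label{A1}
\int\gamma(s)\,\dist(\zeta_s(r)g,\fg)\,\d s<\eta,
\end{equation}
and that every state $\omega'$ as in the lemma satisfies
\begin{equation}\label{A2}
-\omega'(\log\sigma_\fe-\log\sigma_\fw)\le S_\ast(\fg)+\eta,\qquad p_\fw\le4\sigma_\fw.
\end{equation}
Here and below $p_\fa\in\CAR(\fa)$ is the density matrix of the restriction of $\omega'$.

\medskip\noindent{\bf Recovery.}
Let $\fy=\fk\ominus\fg$. We apply~\eqref{jrsww} with $p=p_\fk$, with $\CAR(\fy)$ as the first
tensor factor, and with $\sigma=2^{-\dim(\fk\ominus\fe)}\sigma_\fe$. This $\sigma$ describes the
quasi-free state with density $r\oplus\frac12$, so
$\sigma_1=2^{-\dim(\fk\ominus\fe)}\sigma_\fw$. By the monotonicity of relative entropy
and~\eqref{A2},
$$
0\le D(p\|\sigma)-D(p_1\|\sigma_1)
=-S_{\omega'}(\fg|\fy)-\omega'(\log\sigma_\fe-\log\sigma_\fw)\le\Delta.
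$$
Thus $\Delta\ge0$ and $\|p-\tilde p\|_1\le2\sqrt\Delta$. For $x\in\fe$ we write
$$
Z_r(x)=a^\ast((1-r)x)A-A\,a^\ast(rx).
$$
The quantity to be estimated is $\tr(pZ_r(g))$, and $\|Z_r(g)\|\le2\|A\|$. In view
of~\eqref{A1}, it remains to prove that
\begin{equation}\label{A3}
|\tr(p^{(s)}Z_r(g))|\le4\|A\|\,\dist(\zeta_s(r)g,\fg).
\end{equation}

\medskip\noindent{\bf Integration by parts in the recovered states.}
We have $p^{(s)}=\sigma_\fe^zX\sigma_\fe^{\bar z}$, where
$X=\sigma_\fw^{-z}p_\fy\sigma_\fw^{-\bar z}$ is an even element of $\CAR(\fy)$. Hence $X$
commutes with $a^\ast(y)$ for every $y\in\fg$. The matrix $\sigma_\fe$ is proportional to the
second quantization $\Gamma(q)$ of $q=r(1-r)^{-1}$. Therefore
$\sigma_\fe^za^\ast(y)=a^\ast(q^zy)\sigma_\fe^z$, and
$$
a^\ast(q^zy)\,p^{(s)}=p^{(s)}a^\ast(q^{-\bar z}y),\qquad y\in\fg.
$$
If $y=\zeta_s(r)x$, then $q^zy=rx$ and $q^{-\bar z}y=(1-r)x$, because $z+\bar z=1$. By
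cyclicity of the trace,
$$
\tr(p^{(s)}Z_r(x))=0\qquad\text{whenever }\zeta_s(r)x\in\fg.
$$
On the left hand side of~\eqref{A3} we may thus replace $g$ by
$x=\zeta_s(r)^{-1}P_\fw\zeta_s(r)g$.

Expand $p_\fy$ in products of field operators adapted to $\fy=\fw\oplus(\fk\ominus\fe)$. The
products which contain a factor from $\fk\ominus\fe$ are orthogonal to $\CAR(\fe)$ for the
trace. The marginal of $p^{(s)}$ on $\CAR(\fe)$ is therefore
$$
\sigma_\fe^z\sigma_\fw^{-z}p_\fw\sigma_\fw^{-\bar z}\sigma_\fe^{\bar z}\le4\sigma_\fe,
$$
where we used~\eqref{A2}. The Cauchy-Schwarz inequality now gives
\begin{align*}
|\tr(p^{(s)}a^\ast((1-r)x)A)|&\le2\|A\|\,\langle x|r(1-r)^2x\rangle^{1/2},\\
|\tr(p^{(s)}A\,a^\ast(rx))|&\le2\|A\|\,\langle x|r^2(1-r)x\rangle^{1/2}.
\end{align*}
Both scalar products are at most $\|\zeta_s(r)x\|^2=\dist(\zeta_s(r)g,\fg)^2$. This
proves~\eqref{A3} and Lemma~\ref{recovery}.

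\end{document}
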